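\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{{\bf Conditions Under Which No Positive Cosmological Constant
Maximizes the Fraction of Baryons Becoming Life, However Harmful
Accretion and Mergers May Be}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive cosmological constant $\Lambda$ lowers the fraction of baryons
that condense into galaxies, but it also slows the accretion and mergers
that may harm life there. Page left open whether the second effect can
outweigh the first. Here the question is treated in the extended
Press--Schechter description of halos, with the exact linear growth
factor. If life arises at a rate that is an arbitrary function of halo
mass and accretion rate, the fraction of baryons becoming life is proved
to decrease strictly with $\Lambda$ for all $\Lambda\ge0$. The same holds
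for an arbitrary dependence on the masses and order of the mergers during
a preceding time $\tau$, provided the host halo exceeds an explicit mass.
This mass bound is sharp. With a somewhat stronger bound, the result also
holds when life must survive a delay $\tau$ after its baryons are
accreted. For halos of Milky Way mass, the two bounds allow $\tau$ up to
about 8 and 5.8 Gyr respectively.
\end{abstract}

\section{Introduction}

The observed cosmological constant $\Lambda_O$ is extremely small in
Planck units, and galaxies would be rare if it were a few orders of
magnitude larger \cite{Wein,MSW}. One explanation is observer selection in
a multiverse. Another is that some principle sets the constants of physics
to the values that are best for life.

Page \cite{Page} made the second idea testable by asking whether
$\Lambda_O$ maximizes the fraction $F_L$ of baryons that become living
organisms. He wrote $F_L=F_GF_{LG}$, where $F_G$ is the fraction that
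condenses into galaxies. Since $F_G$ decreases with $\Lambda$ \cite{MSW},
no positive $\Lambda$ is optimal if $F_{LG}$ is constant. However, he also
reported three objections to taking $F_{LG}$ constant. Mann suggested that
more strongly bound structures may be more hostile to life, Salem that
faster accretion may bring more disruptive events, and Rees that the
retention of enriched gas may change. Whether $F_{LG}$ can rise faster
than $F_G$ falls was left as an open question.

Later work has adopted particular astrophysical prescriptions and computed
their consequences, with mixed results. Barnes et al.\ \cite{Barnes}
simulated star formation for $0\le\Lambda\le300\Lambda_O$, without
extinction events. Salcido et al.\ \cite{Salcido} compared $\Lambda_O$
with $\Lambda=0$, using both simulations and a model in which star
formation is proportional to accretion. Sorini, Peacock, and Lombriser
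\cite{SPL} found in an analytic model that the fraction of baryons ever
forming stars peaks at $0.01\Lambda_O$ to $\Lambda_O$. Piran et al.\
\cite{Piran} argued that gamma-ray bursts in satellite galaxies favor
positive $\Lambda$, whereas Totani et al.\ \cite{Totani} argued that
supernovae favor small $\Lambda$. Five kinds of hazard have recently been
modeled together, at the observed $\Lambda$ \cite{Barnes26}. I know of no
result on the sign of $dF_L/d\Lambda$ that leaves the response of life to
accretion and mergers arbitrary.

In this paper I shall prove such results within the standard analytic
model of halos. The method is to match each epoch of one universe with the
epoch of another at which halos accrete at the same rate, or undergo the
same amount of merging in a time $\tau$. The unknown response to accretion
and mergers is then the same on both sides, and one only has to compare
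how many baryons spend how long in those conditions. The closest
antecedent is the work of Salem \cite{Salem}. He matched universes at
equal virial density and remarked that this can resemble a selection on
the growth rate of fluctuations, but he left the effect of mergers
unresolved.

Like Page, I vary only $\Lambda$ and count life per baryon. I consider
only $\Lambda\ge0$, which is enough to test whether $\Lambda_O$ is
optimal.

\section{The decrease with the cosmological constant of the fraction of
baryons becoming life, for arbitrary responses to accretion and mergers}

\subsection{The model and the results}

Consider flat universes with pressureless matter and $\Lambda\ge0$ that
are identical at early times. Let $D(t,\Lambda)$ be the linear growing
mode, independent of $\Lambda$ as $t\to0$ and equal to 1 today in our
universe. Let $\sigma=\sigma(M)$ be the rms linear density contrast on
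mass scale $M$ when $D=1$. With the usual constant $\delta_c=1.686$,
define
\begin{equation}
\omega=\frac{\delta_c}{D},\qquad v=-\dot\omega,\qquad
u(t)=\omega(t)-\omega(t+\tau).
\end{equation}
For $\Lambda=0$ one has $\omega=\omega_0(t)\equiv Ct^{-2/3}$, with $C$ a
constant. I make two assumptions about halos.

(A) The fraction of baryons in halos of mass $M$ is $n(M,\omega)\,dM$,
where
\begin{equation}\label{slope}
s\equiv\frac{\partial\ln n}{\partial\ln\omega}
\le\max\left(0,\,1-\frac{\omega^2}{\sigma^2}\right).
\end{equation}
The Press--Schechter function \cite{PS},
$n\propto\omega\,e^{-\omega^2/2\sigma^2}$, has $s=1-\omega^2/\sigma^2$.
The Sheth--Tormen function \cite{ST} has $s=1-\xi-0.6/(1+\xi^{0.3})$ with
$\xi=0.707\omega^2/\sigma^2$. It also obeys (\ref{slope}), since
$s\le0.7-\xi$ for $\xi\le1$ and $s<0$ for $\xi>1$.

(B) Given the mass of a halo at the epoch $\omega$, its merger history,
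with earlier epochs $\tilde\omega$ labeled by $\tilde\omega-\omega$, has a
probability distribution independent of $\omega$ and $\Lambda$. This is
exact in extended Press--Schechter theory \cite{Bond,LC} and holds
approximately in $N$-body simulations \cite{NMD}.

Now fix the mass $M$ of the host halo at the time life appears. I consider
three laws for its contribution $F$ to $F_L$:
\begin{align}
\text{prompt:}\quad
F&=\int_0^\infty n(\omega(t))\,\phi(v,t,H)\,dt,\label{P}\\
\text{memory:}\quad
F&=\int_0^\infty n(\omega(t+\tau))\,\phi(u,t,H)\,dt,\label{M}\\
\text{delay:}\quad
F&=\int_0^\infty v\,n(\omega(t+\tau))\,\phi(u,t,H)\,dt.\label{D}
\end{align}
Here $v$, $u$, and the Hubble rate $H$ are evaluated at $t$. The
measurable function $\phi\ge0$ contains the astrophysics and biology. It
may depend on $M$ and $\tau$ in any way, but on $\Lambda$ only through the
arguments shown. The total $F_L$ is any sum or integral of such terms over
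$M$ and $\tau$.

By (B), the mean accretion rate and all merger rates equal $v$ times
functions of the masses. Thus (\ref{P}) allows any dependence on these
rates. Also by (B), any quantity determined by the masses and order of the
host's past mergers, and by which of them fell in the last time $\tau$,
has an expectation that depends only on $M$ and $u$. This gives (\ref{M}).
In (\ref{D}), stars form from the gas accreted during $dt$, which accounts
for the factor $v\,dt$, and life appears a time $\tau$ later, as in
\cite{BL}. Its probability may depend arbitrarily on the masses and order
of the mergers before and during the delay. For example, every major
merger may be fatal. The argument $H$ stands for the halo density, taken
as usual to be proportional to $H^2$.

I shall say that $F$ {\it decreases} if $F(\Lambda_1)>F(\Lambda_2)$
whenever $0\le\Lambda_1<\Lambda_2$ and $0<F(\Lambda_2)<\infty$. If every
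term of $F_L$ decreases, no positive $\Lambda$ is even a local maximum of
a finite nonzero $F_L$.

\begin{theorem}
Let $\phi$ be nonincreasing in $H$. Under the prompt law, $F$ decreases
for every $M$ if either

{\rm(i)} $t^{1/3}\phi$ is nondecreasing in $t$, with arbitrary dependence
on $v$, or

{\rm(ii)} $\phi/v$ is nondecreasing in $v$, with arbitrary dependence on
$t$.
\end{theorem}

\begin{theorem}
Let $\phi$ be nonincreasing in $H$ and nondecreasing in $t$, with
arbitrary dependence on $u$. Then $F$ decreases under the memory law if
$\sigma\le\omega_0(\tau)$, and under the delay law if
$\sigma\le\frac45\omega_0(\tau)$.
\end{theorem}

\begin{theorem}
Take the Press--Schechter $n$ and any $\sigma>\omega_0(\tau)$. There is a
unique $\Lambda_*>0$ with $\omega(\tau,\Lambda_*)=\sigma$. Under either
the memory law or the delay law, there are functions $\phi$ of $u$ alone
for which the global maximum of $F$ lies arbitrarily close to $\Lambda_*$.
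\end{theorem}

In particular, the first two theorems apply whenever $\phi$ has no
explicit dependence on $t$ or $H$. The third shows that the bound for the
memory law is sharp, and that the factor $4/5$ cannot be raised above 1.

\subsection{Inequalities for the growth of structure}

Take $\Lambda>0$, and define
\begin{equation}
\kappa=-\frac{\dot v}{v},\qquad \chi=\frac{v}{\kappa\omega},\qquad
E=\left(\frac{C}{\omega}\right)^{3/2}.
\end{equation}
Thus $E$ is the age at which the $\Lambda=0$ universe reaches the same
$\omega$. As $t\to0$, $E/t\to1$ and $\kappa t\to5/3$.

\begin{lemma}
{\rm(a)} $0<\chi<2/5$, and $\kappa E$ increases with $t$.

{\rm(b)} $\kappa(t_2)\le\frac{21}{20}\kappa(t_1)$ whenever $t_1<t_2$.

{\rm(c)} $E$ is concave, $0<\dot E<1$, and $\kappa<(7-2\dot E)/(3E)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the matter density parameter, let a prime denote
$d/d\ln a$, and put $f=D'/D>0$ and $p=\Omega/f$. The growth equation
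$\ddot D+2H\dot D=\frac32\Omega H^2D$, together with
$H'=-\frac32\Omega H$ and $\Omega'=-3\Omega(1-\Omega)$, gives
\begin{equation}\label{sys}
\frac{f'}{f}=-2-f+\tfrac32p(1+f),\qquad
\frac{p'}{p}=-(1-f)\left(1+\tfrac32p\right),
\end{equation}
with $f,p\to1$ as $t\to0$. It also gives
\begin{equation}
\frac v\omega=\frac{2\dot E}{3E}=fH,\qquad \kappa=KH,\qquad
K=2+2f-\tfrac32p.
\end{equation}

I first show that
\begin{equation}\label{bar}
\frac{5p^2}{1+4p}<f<p<1.
\end{equation}
(The bound $f<p$ is the familiar fact that the growth index exceeds $1/2$;
see \cite{Calderon} for the global behavior of that index.) If a function
$g$ tends to 0 as $t\to0$ and has $g'>0$ wherever $g\le0$, then $g>0$
always, as one sees by following it backward in time. Apply this three
times.

For $g=1-f$: where $f\ge1$, the bound $\Omega<1$ gives
$f'<(1-f)(\frac32+f)\le0$. Hence $f<1$, and then (\ref{sys}) gives $p<1$.

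For $g=\ln(p/f)$: where $p\le f$, one has $g'=1+2f-3p\ge1-f>0$.

For $g=\ln[f(1+4p)/(5p^2)]$, one has
\[
g'=-2-f+\tfrac32p(1+f)+\frac{2+4p}{1+4p}(1-f)\left(1+\tfrac32p\right).
\]
At fixed $p$ this decreases with $f$, and at $f=5p^2/(1+4p)$ it equals
$p(1-p)^2/[2(1+4p)^2]>0$. This completes the proof of (\ref{bar}).

(a) We have $\chi=f/K$ with $K>0$, and $\chi<2/5$ is equivalent to
$f+3p<4$. From (\ref{sys}),
\begin{equation}
K(\ln\kappa)'=R\equiv\tfrac32p+\tfrac94p^2-4f-2f^2-\tfrac32pf.
\end{equation}
Therefore
\[
K[\ln(\kappa E)]'=R+\tfrac32fK
=\tfrac12p(1-p)+(p-f)\left(1+\tfrac{11}4p-f\right)>0.
\]

(b) Let $H_\Lambda=\sqrt{\Lambda/3}=H\sqrt{1-pf}$. By (\ref{bar}),
\[
K>2-\frac{\frac32p-4p^2}{1+4p}>\frac{40}{21},
\]
where the last step is $84p^2-\frac{47}2p+2>0$, true because the
discriminant is negative. Hence $\kappa>\frac{40}{21}H_\Lambda$.

Suppose that $\dot\kappa\ge0$ at some time. Then $R\ge0$, so
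$4f<\frac32p+\frac94p^2$. With (\ref{bar}) this gives
$9p^2-\frac{47}4p+\frac32>0$. This convex quadratic is negative at $p=1/6$
and at $p=1$, so $p<1/6$. It follows that
$K<2-\frac34p+\frac98p^2<2(1-p/6)$ and that
$H<H_\Lambda/(1-p^2)<H_\Lambda/(1-p/6)$, whence $\kappa<2H_\Lambda$. Thus
$\kappa$ is decreasing whenever $\kappa\ge2H_\Lambda$, and so
$\kappa(t_2)\le\max[\kappa(t_1),2H_\Lambda]\le\frac{21}{20}\kappa(t_1)$.

(c) We have $\ddot E/\dot E=\kappa(\frac52\chi-1)<0$ and $\dot E(0)=1$.
Also, by (\ref{sys}),
\[
\left[\ln\left(HE\left(1+\tfrac34f\right)\right)\right]'
=\frac{3f(f-p)}{8+6f}<0,
\]
so $HE(1+\frac34f)$ stays below its initial value $7/6$. Since $p>f$,
\[
\kappa<\left(2+\tfrac12f\right)H=2\left(1+\tfrac34f\right)H-fH
<\frac{7-2\dot E}{3E}.\qedhere
\]
\end{proof}

Next I need the response to a change of $\Lambda$. Write
$\Delta=\Lambda\,\partial/\partial\Lambda$. Because $t^{2/3}\omega$ is a
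function of $\Lambda t^2$ alone,
\begin{equation}
h\equiv\Delta\omega|_t=\frac\omega3-\frac{tv}2,\qquad
\dot h=\kappa v\beta,\qquad \beta\equiv\frac t2-\frac5{6\kappa}.
\end{equation}
Hence, at fixed $v$,
\begin{equation}
\Delta t|_v=-\beta,\qquad
\Delta\omega|_v=m\equiv h+v\beta=\frac\omega3\left(1-\frac52\chi\right).
\end{equation}
With $\theta=h/v$, differentiation gives
\begin{equation}\label{ids}
\dot m=v\dot\beta,\qquad
\dot\theta=\frac{\kappa m}v=m\,\frac{d}{dt}\frac1v .
\end{equation}
The quantities $h$, $\beta$, and $\theta$ all vanish as $t\to0$.

\begin{lemma}
The quantities $m$, $\beta$, and $h$ are positive, $m\omega^{3/2}$
increases with $t$, $\chi$ decreases with $t$, and
\begin{equation}\label{key}
\dot\beta>\frac{3m}{2\omega}=\frac32\chi\dot\theta.
\end{equation}
\end{lemma}

\begin{proof}
Lemma 1(a) gives $m>0$ and $\dot\kappa/\kappa>-\frac32v/\omega$. Hence
$\dot\beta=\frac12+\frac56\dot\kappa/\kappa^2>\frac12-\frac54\chi$, which
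is (\ref{key}). It follows that $\beta>0$, then that $h>0$, and by
(\ref{ids}) that $\dot m/m>\frac32v/\omega$. Finally,
$\dot\chi/\chi=-\kappa+v/\omega-\dot\kappa/\kappa
<-\kappa(1-\frac52\chi)<0$.
\end{proof}

Below I write each $F$ as an integral over a range independent of
$\Lambda$, and show that the integrand is a strictly decreasing positive
function of $\Lambda$ times a nonincreasing one. The first factor and the
arguments of $\phi$ are continuous at $\Lambda=0$, so the comparison
includes that value. Note that $H=H_\Lambda\coth(\frac32H_\Lambda t)$
increases with $\Lambda$ and decreases with $t$. It therefore increases
under any change that raises $\Lambda$ without raising $t$.

\subsection{Life that responds to the current accretion rate}

\begin{proof}[Proof of Theorem 1]
(i) For every $\Lambda$, $v$ falls monotonically from $\infty$ to 0, so
\begin{equation}\label{Fv}
F=\int_0^\infty\frac{n\,t^{-1/3}}{\kappa v}\,
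\left(t^{1/3}\phi\right)dv.
\end{equation}
At fixed $v$, raising $\Lambda$ lowers $t$ and raises $H$, so
$t^{1/3}\phi$ does not increase. The Jacobian
$|\partial t/\partial v|=1/(\kappa v)$ obeys
$\Delta\ln|\partial t/\partial v|=-\dot\beta$, because
$\Delta t|_v=-\beta$. Using $s\le1$ and (\ref{key}),
\begin{equation}\label{one}
\Delta\ln\frac{n\,t^{-1/3}}{\kappa v}
=\frac{sm}\omega-\dot\beta+\frac\beta{3t}
<-\frac m{2\omega}+\frac\beta{3t}
=-\frac{5h}{6\kappa t\omega}<0.
\end{equation}

(ii) Write $F=\int(nv)(\phi/v)\,dt$. At fixed $t$, raising $\Lambda$
raises $H$ and lowers $v$, since $\Delta v|_t=-\dot h<0$. Hence $\phi/v$
does not increase. Integrating (\ref{key}) and using the decrease of
$\chi$ gives $\beta>\frac32\chi\theta$, that is,
$\kappa\beta>\frac32h/\omega$. Therefore
$\Delta\ln(nv)=sh/\omega-\kappa\beta<0$.
\end{proof}

The exponent $1/3$ cannot be increased. Replace it by $\alpha$ and take
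the Press--Schechter $n$. As $t\to\infty$, the derivative in (\ref{one})
tends to $\frac\alpha2-\frac16-\omega(\infty,\Lambda)^2/(3\sigma^2)$,
which is positive for small $\Lambda$ if $\alpha>1/3$. For $\phi$ equal to
$t^{-\alpha}$ in a narrow band of small $v$ and zero elsewhere, $F$ then
rises over some range of $\Lambda$.

The gain from setting $\Lambda=0$ can also be bounded. Since
$v=\frac23C\dot EE^{-5/3}$, a given epoch is matched with the age
$E\dot E^{-3/5}$ of the $\Lambda=0$ universe. There the threshold is
$\omega\dot E^{2/5}$, and $\kappa$ is $5/3$ divided by that age. Suppose
that $\phi$ is nondecreasing in $t$ and nonincreasing in $H$. Then
(\ref{Fv}) and $s\le1$ give
\begin{equation}\label{gain}
\frac{F(0)}{F(\Lambda)}\ge
\left\langle\tfrac35\,\kappa E\,\dot E^{-1/5}\right\rangle>1,
\end{equation}
where the average is over the epochs at which life arises in the universe
with the given $\Lambda$.

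\subsection{Life that remembers, or must survive, a history of mergers}

\begin{proof}[Proof of Theorem 2]
Let subscripts 1 and 2 refer to the times $t$ and $t+\tau$. Since
$\dot u=-(v_1-v_2)<0$, the variable $u$ falls from $\infty$ to 0, and I
use it as the integration variable. At fixed $u$,
\begin{equation}
\Delta t=-B,\qquad B=\frac{h_2-h_1}{v_1-v_2}>0,
\end{equation}
so $\phi$ does not increase with $\Lambda$. Also
$\Delta\omega_1=\Delta\omega_2=Y$, where
\begin{equation}\label{Y}
Y=h_1+v_1B=h_2+v_2B=\frac{\theta_2-\theta_1}{1/v_2-1/v_1}.
\end{equation}
The Jacobians are $J=|\partial t/\partial u|$ for the memory law and
$J=|\partial\omega_1/\partial u|$ for the delay law. With
$s_2=s(\omega_2)$, the factor multiplying $\phi$ therefore obeys
\begin{equation}\label{two}
\Delta\ln[n(\omega_2)J]=
\begin{cases}
s_2Y/\omega_2-\dot B&\text{(memory)},\\
s_2Y/\omega_2-\dot Y/v_1&\text{(delay)}.
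\end{cases}
\end{equation}
I must show that these expressions are negative.

By (\ref{ids}) and (\ref{Y}), $Y$ is a weighted average of the increasing
function $m$ over $[t,t+\tau]$. Hence
\[
Y-m_1=v_1(B-\beta_1)>0,\qquad m_2-Y=v_2(\beta_2-B)>0.
\]
Differentiating $B$ and $Y$ gives
\begin{equation}\label{dots}
\dot B=\frac{\kappa_1(Y-m_1)+\kappa_2(m_2-Y)}{v_1-v_2},\qquad
\dot Y=\frac{\kappa_1(B-\beta_1)+\kappa_2(\beta_2-B)}{1/v_2-1/v_1}.
\end{equation}
Put $x=\tau/E_2$, so that $\omega_2/\omega_0(\tau)=x^{2/3}$. Because
$\dot E<1$, we have $x\ge1-E_1/E_2$.

{\it Memory law.} Let $r=\omega_2/\omega_1$, so that $r^{3/2}=E_1/E_2$.
Lemmas 1 and 2 give
\[
\kappa_2\ge r^{3/2}\kappa_1,\qquad m_1\le r^{3/2}m_2,\qquad
v_1-v_2=\int_t^{t+\tau}\!\kappa v\,d\tilde t\le\tfrac{21}{20}\kappa_1u.
\]
The numerator of $\dot B$ is thus at least $\kappa_1Y(1-r^{3/2})$. Using
$u=\omega_2(1-r)/r$ and $(1-r^{3/2})/(1-r)\ge\frac32r^{1/2}$, we obtain
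\begin{equation}
\dot B\ge\frac{20}{21}\,\frac{Y(1-r^{3/2})}{u}
\ge\frac{10}7\,r^{3/2}\,\frac Y{\omega_2}.
\end{equation}
On the other hand, $\sigma\le\omega_0(\tau)$ implies
$\omega_2^2/\sigma^2\ge x^{4/3}\ge(1-r^{3/2})^{4/3}\ge1-\frac43r^{3/2}$.
By (\ref{slope}), $s_2\le\frac43r^{3/2}$. Since $\frac43<\frac{10}7$, the
first line of (\ref{two}) is negative.

{\it Delay law.} Lemma 2 gives
$\beta_2-\beta_1>\frac32\chi_2(\theta_2-\theta_1)$, and Lemma 1(b) gives
$\kappa_1\ge\frac{20}{21}\kappa_2$. With (\ref{Y}) and (\ref{dots}), these
yield
\begin{equation}
\frac{\dot Y}{v_1}>\frac{10}7\,\frac{\kappa_2\chi_2Y}{v_1}
=\frac{10}7\,q\,\frac Y{\omega_2},\qquad q\equiv\frac{v_2}{v_1}.
\end{equation}
The hypothesis on $\sigma$ gives
$\omega_2^2/\sigma^2\ge\frac{25}{16}x^{4/3}$. By (\ref{slope}), it is
therefore enough to show that
\begin{equation}\label{need}
\tfrac{25}{16}x^{4/3}+\tfrac{10}7q>1.
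\end{equation}
This is clear for $x\ge1$, so assume $x<1$.

Let $z=1-E_1/E_2\le x$. Integrate the bound on $\kappa$ in Lemma 1(c) over
$[t,t+\tau]$, bounding the concave function $E$ below by its chord in the
term $7/(3E)$. The result is
\[
\ln\frac1q\le G(z)\equiv\left(\frac{7x}{3z}-\frac23\right)\ln\frac1{1-z}
=\frac{7x}3+\sum_{j\ge1}\frac{j(7x-2)-2}{3j(j+1)}\,z^j.
\]
The coefficients in the sum change sign at most once, from negative to
positive, and so $dG/dz$ does likewise. Hence $G$ attains its maximum on
$[0,x]$ at an endpoint, which gives
\begin{equation}
q\ge\min\left[e^{-7x/3},\,(1-x)^{5/3}\right].
\end{equation}
With either expression in place of $q$, the left side of (\ref{need}) is
convex on $[0,1]$ and so lies above its tangent lines. With the first, at
$x=0.35$ its value exceeds $1.016$ and its slope has magnitude below
$0.006$. With the second, at $x=0.45$ its value exceeds $1.066$ and its
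slope has magnitude below $0.003$. Both tangent lines exceed 1 throughout
$[0,1]$, which proves (\ref{need}).
\end{proof}

\begin{proof}[Proof of Theorem 3]
Since $h>0$, $\omega(\tau,\Lambda)$ increases strictly with $\Lambda$,
starting from $\omega_0(\tau)$. It is unbounded, because it exceeds
$\omega(\infty,\Lambda)\propto\Lambda^{1/3}$. Thus $\Lambda_*$ exists and
is the unique maximizer of $n(\omega(\tau,\Lambda))$.

Let $\phi=1$ for $U\le u\le U+1$ and $\phi=0$ otherwise. Let $J_0$ be the
Jacobian at $\Lambda=0$, and put $N=\int_U^{U+1}J_0\,du$. As $u\to\infty$,
we have $t\to0$, $\omega_2\to\omega(\tau,\Lambda)$, and
$v_1\sim\frac23C^{-3/2}u^{5/2}$, uniformly for bounded $\Lambda$. Since
$J$ is $1/(v_1-v_2)$ or $v_1/(v_1-v_2)$, it follows that $J/J_0\to1$.
Hence $F/N\to n(\omega(\tau,\Lambda))$ as $U\to\infty$, uniformly for
bounded $\Lambda$.

By (\ref{dots}), $\dot B$ and $\dot Y$ are positive, so $J\le J_0$ for all
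$\Lambda$. Therefore
$F/N\le\sup_{\omega\ge\omega(\infty,\Lambda)}n(\omega)$, which tends to 0
as $\Lambda\to\infty$, independently of $U$. So for large $U$ the
continuous function $F$ attains a global maximum, and its maximizers tend
to $\Lambda_*$ as $U\to\infty$.
\end{proof}

\section{Discussion and conclusions}

For our universe, take $\Omega=0.31$ and $1/H=14.4$ Gyr today. Then
$f\approx0.52$, and $D/a$ is about $0.785$ of its early value. This gives
$E\approx12.0$ Gyr, $\dot E\approx0.65$, $\kappa E\approx1.79$, and
\begin{equation}
\omega_0(\tau)\approx1.686\,(12.0\ {\rm Gyr}/\tau)^{2/3}.
\end{equation}
A halo of $10^{12}$ solar masses has $\sigma\approx2.2$. For such halos
Theorem 2 covers memories up to about 8 Gyr and delays up to about 5.8
Gyr. If $\tau$ is the age of the Earth, 4.6 Gyr, the two conditions are
$\sigma\le3.2$ and $\sigma\le2.56$. These correspond roughly to hosts
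above $5\times10^{10}$ and a few times $10^{11}$ solar masses. For life
arising now under the prompt law, (\ref{gain}) shows that $\Lambda=0$ does
better by a factor of at least about 1.17. The present epoch is matched
with an age of about 15.5 Gyr, so this gain does not rely on the remote
future.

The three objections reported by Page can now be assessed within the
model. Mann's suggestion, read as saying that denser halos are more
hostile, makes $\phi$ decrease with $H$. This only strengthens the
preference for $\Lambda=0$. Salem's suggestion makes $\phi$ depend on $v$
or $u$, and that dependence is arbitrary in Theorems 1(i) and 2. A smaller
$\Lambda$ does make halos less quiet at a given age, but they reach any
given degree of quiet later, and the baryons spend more total time in that
condition. Rees's suggestion is covered to the extent that gas retention
and enrichment are determined by the masses in the merger history. Theorem
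1(i) also allows an efficiency that falls as $t^{-1/3}$, which is how the
virial velocity at fixed mass scales in the matter era.

The theorems also restrict how a positive optimum can arise. Under the
prompt law, and unless high density is itself beneficial, two things are
needed together. Somewhere, the yield per accreted baryon must improve as
accretion slows. Somewhere, the rate at fixed mass and accretion rate must
also fall with cosmic time faster than $t^{-1/3}$. The positive optima in
the literature lie outside my hypotheses in these ways. Piran et al.\
\cite{Piran} reward isolation and impose a limit on the age of the
universe. In the model of Sorini et al.\ \cite{SPL}, star formation is
limited by cooling, which is faster at high density, and it continues when
accretion stops. By contrast, the ratio of star formation to accretion
inferred from observations depends mainly on halo mass and only weakly on
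time \cite{Behroozi}. That supports my hypotheses over the observed
epochs, though not necessarily beyond them.

Theorem 3 gives another route to a positive optimum, through small hosts
or long memories. With a suitable mass it can place the optimum
arbitrarily near $\Lambda_O$. Its examples are contrived, since they
select histories that reach back to very early times. They show, however,
that the restriction on mass in Theorem 2 cannot simply be dropped.

These are theorems about a model. Assumptions (A) and (B) are only
approximately true of real halos, and I have neglected the slight
variation of $\delta_c$ with $\Omega$. I have not allowed a dependence on
the exact times of individual mergers within the interval $\tau$. For the
delay law, the range $\frac45<\sigma/\omega_0(\tau)\le1$ remains
undecided, and hosts in or near this range may matter for life
\cite{Barnes26}. The results also say nothing about maximizing the total
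amount of life when the total number of baryons depends on $\Lambda$.

In conclusion, Page's argument does not need the assumption that a fixed
fraction of galactic baryons becomes life. Under the conditions of
Theorems 1 and 2, that fraction may respond arbitrarily to accretion and
mergers, and $\Lambda=0$ still turns more baryons into life than any
positive value, including the observed one.

\end{document}
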